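\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\triangleright}

\title[Weighted racks, Drinfel'd twists \& degenerate solutions]
{Weighted racks, Drinfel'd twists \& degenerate solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the description of left non-degenerate solutions of the set-theoretic braid equation by shelves and twists to all finite bijective solutions, with no non-degeneracy assumption. We attach to each such solution a rack with positive integer weights, and prove that the solution is a Drinfel'd twist of an explicit model built from this weighted rack. We then show that the weighted rack is a complete invariant of the associated braid group actions. As an application, the structure algebra of a bijective solution is shown to be Noetherian if and only if the solution is finite and non-degenerate. Examples show that neither finiteness nor bijectivity can be omitted from the classification.
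\end{abstract}

\maketitle

\section{Introduction}

\noindent The Yang-Baxter equation arose in the work of Yang \cite{Yang} on many-body scattering and of Baxter \cite{Baxter} on lattice models, and later became a cornerstone of the theory of quantum groups. Drinfel'd \cite{Dr92} asked for the solutions that are induced by maps of sets. His question has led to a rich algebraic theory involving braided groups, cycle sets, skew braces and racks \cite{ESS, LYZ, Sol, Ru05, GV, LV}. Most of this theory rests on a non-degeneracy hypothesis. The hypothesis excludes many natural solutions, from the identity map to those that encode single-vertex higher rank graphs \cite{DYang}.

Let us fix the terminology. A \emph{solution} $(X,r)$ consists of a non-empty set $X$ and a map $r:X\times X\to X\times X$ satisfying the \emph{braid equation}
\begin{equation}\label{eq:braid}
(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).
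\end{equation}
We write $r(a,b)=(\sigma_a(b),\tau_b(a))$. The solution is \emph{left} (respectively \emph{right}) \emph{non-degenerate} when all the maps $\sigma_a$ (respectively $\tau_a$) are bijective, and \emph{non-degenerate} when both conditions hold. It is \emph{finite} if $X$ is finite, \emph{bijective} if $r$ is bijective, and \emph{involutive} if $r^2=\id$. A bijective solution makes the braid group $B_n$ act on $X^n$ for every $n$.

A left non-degenerate solution has an associated shelf $(X,\tr)$, and the two induce isomorphic braid actions \cite{Sol, LYZ, LV}. Doikou, Rybo{\l}owicz and Stefanelli \cite[Theorem 2.15]{DRS} turned this into a description of all left non-degenerate solutions. These are exactly the maps
\begin{equation}\label{eq:DRS}
r(a,b)=\big(\varphi_a(b),\ \varphi^{-1}_{\varphi_a(b)}(\varphi_a(b)\tr a)\big),
\end{equation}
where $(X,\tr)$ is a shelf and the $\varphi_a$ are automorphisms of it such that $\varphi_a\varphi_b=\varphi_c\varphi_d$ whenever $r(a,b)=(c,d)$. In particular, each of them is a Drinfel'd twist of a shelf solution. Further twists of non-degenerate solutions were found by Ferri \cite{Ferri}. Mazzotta, Stefanelli and Wiertel \cite{MSW} extended the description to a family of quasi left non-degenerate solutions. That class, however, contains no degenerate finite bijective solution (see Remark \ref{rem:MSW}). In the linear setting, Lechner, Pennig and Wood \cite{LPW} classified unitary \emph{involutive} $R$-matrices up to equivalence of their symmetric group representations.

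In this paper we remove the non-degeneracy hypothesis for finite bijective solutions. The difficulty is that both the shelf and the twist in \eqref{eq:DRS} are defined by inverting the maps $\sigma_a$. We use instead a product of these maps whose image is as small as possible. This image turns out to carry a rack structure, and the sizes of the fibres give weights on the rack. Our main results are the following.
\begin{enumerate}
\item A shelf can be attached to every \emph{left stable} solution. This class contains all left non-degenerate solutions and all finite bijective ones (Proposition \ref{pro:stable} and Theorem \ref{thm:shelf}).
\item Every finite bijective solution is a Drinfel'd twist of the \emph{inflation} of a weighted rack. Two such solutions give isomorphic $B_n$-sets for all $n$ if and only if their weighted racks are isomorphic (Theorem \ref{thm:main}). To our knowledge, the second statement is new even for non-degenerate solutions.
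\item The structure algebra of a bijective solution is left or right Noetherian if and only if the solution is finite and non-degenerate (Theorem \ref{thm:noeth}). This settles the bijective case of the Problem stated in the introduction of \cite{CJKV}.
\end{enumerate}

The paper is organized as follows. Section \ref{sec:2} has two subsections. The first recalls how a solution acts on words and fixes our notion of twist, and the second introduces weighted racks and their inflations. In Section \ref{sec:3} we construct the shelf of a left stable solution and then, in the finite bijective case, its weights. In Section \ref{sec:4} we recover a weighted rack from its braid actions and deduce the classification. We close that section with examples, some of which mark the limits of the theorem. Section \ref{sec:5} deals with structure algebras.

\section{Drinfel'd twists \& weighted racks}\label{sec:2}

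\noindent This section sets up the two ingredients of the classification: the equivalence relation on solutions, and the solutions that will serve as normal forms.

\subsection{Words and twists}
Let $(X,r)$ be a solution. We regard elements of $X^n$ as words, the empty word being allowed. We write $r_i:X^n\to X^n$ for the map that applies $r$ in positions $i,i+1$. For $u\in X^k$ and $v\in X^n$, define $\sigma_u(v)\in X^n$ and $\tau_v(u)\in X^k$ by
\[
r_{k,n}(uv)=\sigma_u(v)\,\tau_v(u),\qquad
r_{k,n}:=(r_n\cdots r_{n+k-1})\cdots(r_2\cdots r_{k+1})(r_1\cdots r_k).
\]
Thus $r_{k,n}$ crosses the block $u$ with the block $v$, and it is bijective if $r$ is. The following identities are standard (cf. \cite{LYZ, GM}):
\begin{gather}
\sigma_{uu'}=\sigma_u\sigma_{u'},\qquad \tau_{vv'}=\tau_{v'}\tau_v,\qquad
\sigma_u(vv')=\sigma_u(v)\,\sigma_{\tau_v(u)}(v'),\label{eq:blocks}\\
\sigma_u(r_i(v))=r_i(\sigma_u(v)),\qquad \tau_{r_i(v)}(u)=\tau_v(u),\qquad \sigma_{r_j(u)}(v)=\sigma_u(v).\label{eq:nat}
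\end{gather}
Indeed, \eqref{eq:blocks} says that blocks may be crossed in two stages. The identities \eqref{eq:nat} follow from the positive braid relations $r_{k,n}r_{k+i}=r_ir_{k,n}$ for $i<n$, and $r_{k,n}r_j=r_{n+j}r_{k,n}$ for $j<k$.

The map $\sigma_u:X^n\to X^n$ should be distinguished from the map $\sigma_u^{\times n}$, which applies $\sigma_u:X\to X$ to each letter. The two are related by the \emph{guitar map} \cite{Sol, LYZ, LV}
\[
G:X^n\to X^n,\qquad G(x_1\cdots x_n)=\big(x_1,\ \sigma_{x_1}(x_2),\ \dots,\ \sigma_{x_1\cdots x_{n-1}}(x_n)\big).
\]
It is defined for every solution, but need not be injective or surjective (cf. \cite{CJV}).

\begin{lemma}\label{lem:guitar}
For every word $u$ we have $G\sigma_u=\sigma_u^{\times n}G$ on $X^n$.
\end{lemma}
\begin{proof}
The $j$-th entry of $G(x)$ is the first letter of $r_1\cdots r_{j-1}(x)$. By \eqref{eq:nat}, $\sigma_u$ commutes with $r_1\cdots r_{j-1}$. By \eqref{eq:blocks}, the first letter of $\sigma_u(y)$ is $\sigma_u(y_1)$, for every $y\in X^n$.
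\end{proof}

\begin{defn}
Let $n\geq2$. Two solutions $(Y,s)$ and $(X,r)$ are \emph{$D_n$-isomorphic} if there is a bijection $F_n:Y^n\to X^n$ with $F_ns_i=r_iF_n$ for all $i<n$. They are \emph{$D_\infty$-isomorphic} if they are $D_n$-isomorphic for every $n\geq 2$.
\end{defn}

The case $n=2$ is the Drinfel'd isomorphism of \cite{DRS}. For the linear counterpart of $D_\infty$-isomorphism, see \cite{LPW, MR}.

\begin{defn}\label{def:twist}
Let $(Y,s)$ be a solution and $F$ a permutation of $Y^2$. Put $s^F:=FsF^{-1}$, and write $F_{i,i+1}$ for $F$ acting in positions $i,i+1$. Consider the condition
\begin{itemize}
\item[$(T_n)$] there is a permutation $F_n$ of $Y^n$ such that $F_{i,i+1}^{-1}F_n$ commutes with $s_i$ for all $i<n$.
\end{itemize}
We call $F$ an \emph{admissible twist} of $s$ if $(T_3)$ holds, and a \emph{complete twist} if $(T_n)$ holds for every $n\geq3$.
\end{defn}

Admissible twists are the usual Drinfel'd twists of solutions, see \cite{KM}, \cite[Section 5]{DRS} and \cite[Section 2]{Ferri}. The next observation is made for $n=3$ in \cite{Ferri}.

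\begin{lemma}\label{lem:twist}
If $F$ is an admissible twist of $s$, then $s^F$ is a solution. A finite solution is $D_\infty$-isomorphic to $(Y,s)$ if and only if it is isomorphic to $(Y,s^F)$ for a complete twist $F$.
\end{lemma}
\begin{proof}
The commutation relation in $(T_n)$ can be rewritten as $F_ns_i=(s^F)_iF_n$. This gives the first claim and the ``if'' part of the second. Conversely, let $(X,r)$ be finite and $D_\infty$-isomorphic to $(Y,s)$ through maps $F_n$. Then $|X|=|Y|$, so we may assume that $X=Y$. Now $r=s^F$ for $F:=F_2$, and the maps $F_n$ show that $F$ is complete.
\end{proof}

\subsection{Weighted racks and their inflations}
A \emph{shelf} is a non-empty set $Q$ with an operation satisfying $a\tr(b\tr c)=(a\tr b)\tr(a\tr c)$. This identity is equivalent to the braid equation for the map
\[
\rho(a,b):=(b,\ b\tr a).
\]
The shelf is a \emph{rack} if all the maps $L_a:b\mapsto a\tr b$ are bijective, or equivalently if $\rho$ is bijective. A \emph{quandle} is a rack with $a\tr a=a$ for all $a$. The \emph{components} of a shelf are the classes of the equivalence relation $\sim$ generated by $a\sim b\tr a$.

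\begin{defn}\label{def:inflation}
A \emph{weighted shelf} $(Q,\tr,w)$ is a shelf with a non-zero cardinal $w(a)$ attached to each $a\in Q$, such that $w$ is constant on components. It is a \emph{weighted rack} if $Q$ is a rack, and it is \emph{finite} if its \emph{total weight} $\sum_aw(a)$ is finite. Isomorphisms are required to preserve weights.

For each cardinal $\nu$ that occurs, fix a set $[\nu]$ of $\nu$ \emph{labels}. The \emph{inflation} of $(Q,\tr,w)$ is the set $Q_w:=\{(a,\lambda)\mid a\in Q,\ \lambda\in[w(a)]\}$ with the map
\[
\rho_w\big((a,\lambda),(b,\mu)\big):=
\begin{cases}
\big((b,\lambda),\ (b\tr a,\mu)\big)&\text{if } a\sim b,\\[2pt]
\big((b,\mu),\ (b\tr a,\lambda)\big)&\text{otherwise.}
\end{cases}
\]
\end{defn}

\begin{exa}\label{ex:partition}
If all weights equal $1$, the inflation is the shelf solution $\rho$. If $Q$ is a trivial quandle, that is $a\tr b=b$, then $Q_w$ is partitioned into blocks of sizes $w(a)$. In this case $\rho_w$ is the identity on pairs from one block and the flip on all other pairs. Such solutions appear in \cite[Theorem 2.8]{Mil}. Their linearizations are the box sums of identity matrices of \cite{LPW}, on which Definition \ref{def:inflation} is modelled.
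\end{exa}

\begin{defn}
Let $(Q,\tr,w)$ be a finite weighted rack, and put $w(q):=w(q_1)\cdots w(q_n)$ for $q\in Q^n$. A map of $B_n$-sets $Z\to Q^n$ is a \emph{$w$-cover} if it is injective on each orbit and its fibre over every $q$ has $w(q)$ elements.
\end{defn}

\begin{lemma}\label{lem:cover}
The inflation of a weighted shelf is a solution. For a finite weighted rack, the following also hold.
\begin{enumerate}
\item The map $\rho_w$ is bijective, and the projection $Q_w^n\to Q^n$ is a $w$-cover.
\item If $Z\to Q^n$ is any $w$-cover, then $Z\cong Q_w^n$ as $B_n$-sets.
\end{enumerate}
\end{lemma}
\begin{proof}
A word in $Q_w^n$ amounts to its projection $q\in Q^n$ together with one word of labels for each component $C$. The latter lists, from left to right, the labels of the letters lying over $C$. In these coordinates $(\rho_w)_i$ acts as $\rho_i$ on $q$ and fixes every word of labels. This proves the braid equation and (1).

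For (2), let $O$ be the orbit of $q\in Q^n$. Each orbit of $Z$ over $O$ is mapped bijectively onto $O$. Hence the preimage of $O$ is a disjoint union of $w(q)$ copies of $O$. By (1), the same is true in $Q_w^n$.
\end{proof}

\section{From degenerate solutions to weighted racks}\label{sec:3}

\noindent In this section we build a shelf from a solution without inverting the maps $\sigma_a$. The first subsection isolates the property that makes this possible and verifies it for finite bijective solutions. The second subsection constructs the shelf, and the third the weights.

\subsection{Left stable solutions}

\begin{defn}
Let $(X,r)$ be a solution. A word $m$ is \emph{stable} if, for every word $u$,
\begin{itemize}
\item[(S1)] $\sigma_u$ is injective on $\sigma_m(X)$;
\item[(S2)] $\sigma_{mu}(X)=\sigma_m(X)$.
\end{itemize}
The solution is \emph{left stable} if for every word $z$ there is a word $p$ such that $\tau_z(p)$ is stable.
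\end{defn}

Taking $z$ empty shows that a left stable solution has a stable word.

\begin{lemma}\label{lem:ideal}
If $m$ is stable, then so is $umv$, for all words $u,v$. If $X$ is finite, the stable words are the words $m$ for which $|\sigma_m(X)|$ is minimal.
\end{lemma}
\begin{proof}
The set $\sigma_{umv}(X)=\sigma_u(\sigma_m(X))$ does not depend on $v$. Every $\sigma_{u'}$ is injective on it, because $\sigma_{u'u}$ is injective on $\sigma_m(X)$. So $umv$ is stable.

Let $X$ be finite. If $|\sigma_m(X)|$ is minimal, then neither $\sigma_u(\sigma_m(X))$ nor the subset $\sigma_{mu}(X)$ of $\sigma_m(X)$ can be smaller than $\sigma_m(X)$, so $m$ is stable. Conversely, (S1) gives $|\sigma_m(X)|\leq|\sigma_u(X)|$ for every $u$.
\end{proof}

\begin{pro}\label{pro:stable}
A solution is left stable in each of the following cases:
\begin{enumerate}
\item it is left non-degenerate;
\item it is finite and right non-degenerate;
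\item it is finite and bijective.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Every word is stable.

(2) For a letter $b$, the $j$-th letter of $\tau_b(x_1\cdots x_k)$ is $\tau_{c}(x_j)$, where $c=\sigma_{x_{j+1}\cdots x_k}(b)$. Solving for $x_k,x_{k-1},\dots,x_1$ in turn shows that $\tau_b$ permutes $X^k$. Hence so does $\tau_z$, for every word $z$. Since stable words exist by Lemma \ref{lem:ideal}, the claim follows.

(3) Put $N=|X|$, and fix a stable word $m$ of length $\ell\geq1$ and a word $z$ of length $k$. Cut a word of length $j\ell$ into $j$ blocks of length $\ell$. If one block equals $m$, then the word is stable by Lemma \ref{lem:ideal}. So at most $(N^\ell-1)^j$ words of length $j\ell$ are not stable. Since $r$ is bijective, the map
\[
X^{j\ell}\to X^k\times X^{j\ell},\qquad p\mapsto\big(\sigma_p(z),\tau_z(p)\big),
\]
is injective. Therefore $\tau_z(p)$ fails to be stable for at most $N^k(N^\ell-1)^j$ words $p\in X^{j\ell}$. This number is smaller than $N^{j\ell}$ when $j$ is large.
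\end{proof}

\subsection{The shelf of a left stable solution}
Let $(X,r)$ be left stable and fix a stable word $m$. Put $Q=Q_m:=\sigma_m(X)$, and define $J=J_m:X^n\to Q^n$ by $J:=G\sigma_m$. By Lemma \ref{lem:guitar},
\begin{equation}\label{eq:J}
J(x_1\cdots x_n)=\big(\sigma_m(x_1),\ \sigma_{mx_1}(x_2),\ \dots,\ \sigma_{mx_1\cdots x_{n-1}}(x_n)\big),
\end{equation}
and for every word $u$,
\begin{equation}\label{eq:GJ}
G\sigma_{um}=\sigma_u^{\times n}J.
\end{equation}
The map $J$ is surjective, since by (S2) the letters of a preimage can be chosen one at a time. The next lemma describes its fibres, and is the key step of the paper.

\begin{lemma}\label{lem:key}
Let $x,y\in X^n$. Then $J(x)=J(y)$ if and only if $\sigma_{um}(x)=\sigma_{um}(y)$ for some word $u$.
\end{lemma}
\begin{proof}
If $\sigma_{um}(x)=\sigma_{um}(y)$, then $\sigma_u^{\times n}J(x)=\sigma_u^{\times n}J(y)$ by \eqref{eq:GJ}. Hence $J(x)=J(y)$ by (S1).

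Conversely, let $J(x)=J(y)$. We show by induction on $k\leq n$ that there is a word $u$ such that $\sigma_{um}(x)$ and $\sigma_{um}(y)$ have the same first $k$ letters. There is nothing to prove for $k=0$. Suppose that $k<n$ and
\[
\sigma_{um}(x)=z\,b\cdots,\qquad \sigma_{um}(y)=z\,c\cdots,
\]
where $z\in X^k$ and $b,c\in X$. Choose $p$ such that $t:=\tau_z(p)$ is stable, and put $z':=\sigma_p(z)$. By \eqref{eq:blocks},
\[
\sigma_{pum}(x)=z'\,\sigma_t(b)\cdots,\qquad \sigma_{pum}(y)=z'\,\sigma_t(c)\cdots.
\]
By \eqref{eq:GJ}, these two words have the same image under $G$. Comparing the entries in position $k+1$, we get $\sigma_{z'}(\sigma_t(b))=\sigma_{z'}(\sigma_t(c))$. As $t$ is stable, $\sigma_{z'}$ is injective on $\sigma_t(X)$. Hence $\sigma_t(b)=\sigma_t(c)$, and the word $pu$ works for $k+1$.
\end{proof}

\begin{thm}\label{thm:shelf}
Let $(X,r)$ be a left stable solution and $m$ a stable word. There is a unique operation $\tr$ on $Q=\sigma_m(X)$ such that
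\begin{equation}\label{eq:op}
\sigma_m\sigma_a(b)\tr\sigma_m(a)=\sigma_m\sigma_{\sigma_a(b)}\tau_b(a)
\end{equation}
for all $a,b\in X$. Moreover, the following hold.
\begin{enumerate}
\item $(Q,\tr)$ is a shelf, and $Jr_i=\rho_iJ$ on $X^n$ for all $i<n$.
\item If $r$ is bijective, then $Q$ is a rack and $J$ is injective on every $B_n$-orbit.
\item For all words $u,v$, the map $\sigma_u$ restricts to a shelf isomorphism $Q_m\to Q_{umv}$. In particular, up to isomorphism the shelf does not depend on $m$.
\end{enumerate}
\end{thm}
\begin{proof}
All the maps $\sigma_{um}$ commute with $r$ on $X^2$. So, by Lemma \ref{lem:key}, $J(x)=J(y)$ implies $J(r(x))=J(r(y))$. As $J$ is surjective, there is a unique map $\rho:Q^2\to Q^2$ with $Jr=\rho J$. By \eqref{eq:J},
\[
J(a,b)=\big(\sigma_m(a),\ \sigma_m\sigma_a(b)\big),\qquad
Jr(a,b)=\big(\sigma_m\sigma_a(b),\ \sigma_m\sigma_{\sigma_a(b)}\tau_b(a)\big).
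\]
Hence $\rho$ has the form $(c,d)\mapsto(d,d\tr c)$, and $\tr$ is the only operation satisfying \eqref{eq:op}.

(1) Let $x\in X^n$ and put $u:=x_1\cdots x_{i-1}$. Replacing $x$ by $r_i(x)$ does not change the entries of \eqref{eq:J} before position $i$. By the last identity in \eqref{eq:nat}, it does not change the entries after position $i+1$ either. The entries in positions $i,i+1$ form the pair
\[
\sigma_{mu}^{\times2}G(x_ix_{i+1})=J\sigma_u(x_ix_{i+1}),
\]
and on $X^2$ we have $J\sigma_ur=Jr\sigma_u=\rho J\sigma_u$. This proves that $Jr_i=\rho_iJ$. Since $J:X^3\to Q^3$ is surjective, $\rho$ satisfies \eqref{eq:braid}, so $Q$ is a shelf.

(2) The maps $\sigma_{um}$ also commute with $r^{-1}$. So $r^{-1}$ descends to $Q^2$ as well, where it gives an inverse of $\rho$. Thus $Q$ is a rack.

Now let $x,y\in X^n$ lie in one orbit and satisfy $J(x)=J(y)$. By Lemma \ref{lem:key}, there is a word $p$, of length $k$ say, with $\sigma_p(x)=\sigma_p(y)$. By \eqref{eq:nat}, the map $x\mapsto\tau_x(p)$ is constant on orbits, so $\tau_x(p)=\tau_y(p)$. Hence $r_{k,n}(px)=r_{k,n}(py)$. Since $r_{k,n}$ is bijective, $x=y$.

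(3) By (S1) and (S2), $\sigma_u$ maps $Q_m$ bijectively onto $Q_{umv}$. Let $\rho'$ be the solution of the shelf $Q_{umv}$. On $X^2$ we have $J_{umv}=\sigma_u^{\times2}J_m\sigma_v$, and therefore
\[
\rho'\,\sigma_u^{\times2}J_m\sigma_v=J_{umv}\,r=\sigma_u^{\times2}\rho\,J_m\sigma_v.
\]
The map $J_m\sigma_v=J_{mv}$ is onto $Q_m^2$, so $\sigma_u$ is a shelf isomorphism. Finally, if $m'$ is another stable word, then $Q_m$ and $Q_{m'}$ are both isomorphic to $Q_{m'm}$.
\end{proof}

\begin{rem}
Let $(X,r)$ be left non-degenerate, of any cardinality, and take $m$ empty. Then $Q=X$, and \eqref{eq:op} reads $\tau_b(a)=\sigma^{-1}_{\sigma_a(b)}(\sigma_a(b)\tr a)$. By part (3), both $\id_X$ and $\sigma_a$ are isomorphisms $Q_m\to Q_a$, so $\sigma_a$ is an automorphism of the shelf. Thus Theorem \ref{thm:shelf} contains the statement of \cite[Theorem 2.15]{DRS} that every left non-degenerate solution has the form \eqref{eq:DRS}. In this case $J=G$ is bijective, and $(a,b)\mapsto(a,\sigma_a^{-1}(b))$ is a complete twist taking $\rho$ to $r$.
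\end{rem}

\subsection{The weights}
For a degenerate solution the map $J$ forgets information, and we now measure how much. The averaging argument below is of a kind familiar from the theory of synchronizing automata \cite{Friedman, Kari}.

\begin{pro}\label{pro:weights}
Let $(X,r)$ be a finite bijective solution and $m$ a stable word. For $q\in Q$, put $w(q):=|\{b\in X\mid\sigma_m(b)=q\}|$. Then $(Q,\tr,w)$ is a weighted rack of total weight $|X|$, and $J:X^n\to Q^n$ is a $w$-cover for every $n$. Up to isomorphism, this weighted rack does not depend on $m$.
\end{pro}
\begin{proof}
By Proposition \ref{pro:stable}, Theorem \ref{thm:shelf} applies. Fix $q\in Q$, and for a word $u$ let $h(u)$ be the number of $b\in X$ with $\sigma_{mu}(b)=q$. We claim that
\begin{equation}\label{eq:h}
h(u)=w(q)\quad\text{for every word }u.
\end{equation}
Since $r$ is bijective, each element of $X$ equals $\sigma_a(b)$ for exactly $|X|$ pairs $(a,b)$. Hence
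\[
\sum_{a\in X}h(ua)=|X|\,h(u).
\]
Let $u_0$ be a word at which $h$ attains its maximum. The last equality forces $h(u_0a)=h(u_0)$ for all $a\in X$. By induction, $h(u_0v)=h(u_0)$ for all words $v$. Now $\sigma_{mu_0}$ maps $Q$ injectively into itself, so it restricts to a permutation of $Q$, of order $k$ say. For $v:=(mu_0)^{k-1}m$ we get $\sigma_{mu_0v}=\sigma_{mu_0}^k\sigma_m=\sigma_m$ on $X$. Thus the maximum of $h$ is $w(q)$. The same argument applies to the minimum, and \eqref{eq:h} follows.

Let $(q_1,\dots,q_n)\in Q^n$, and choose the letters of a preimage under $J$ from left to right. By \eqref{eq:J} and \eqref{eq:h} there are $w(q_j)$ choices at step $j$. So the fibre has $w(q_1)\cdots w(q_n)$ elements.

As $r$ and $\rho$ are bijective, $r$ maps the fibre over $(a,b)$ bijectively onto the fibre over $(b,b\tr a)$. Hence $w(a)w(b)=w(b)w(b\tr a)$, and $w$ is constant on components. The total weight is clearly $|X|$, and $J$ is a $w$-cover by Theorem \ref{thm:shelf}(2).

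Finally, $\sigma_{umv}(b)=\sigma_u(q)$ if and only if $\sigma_{mv}(b)=q$, by (S1). So by \eqref{eq:h} the isomorphisms of Theorem \ref{thm:shelf}(3) preserve weights.
\end{proof}

\begin{defn}
We call $(Q,\tr,w)$ the \emph{weighted rack associated to} the finite bijective solution $(X,r)$.
\end{defn}

\section{Finite bijective solutions as twisted inflations}\label{sec:4}

\noindent We first show that a finite weighted rack can be read off from the braid actions of its inflation. Together with Section \ref{sec:3}, this gives the main theorem, which is stated in the second subsection. The third subsection contains examples.

\subsection{Recovering a weighted rack from its braid actions}
A \emph{braid condition} on an element $y$ of a $B_n$-set is an equation $\beta y=\beta'y$, with $\beta,\beta'\in B_n$ fixed. For an element $a$ of a rack, put $\kappa(a):=a\tr a$.

\begin{lemma}\label{lem:gadget}
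Let $Q$ be a rack and $q\in Q^n$. Each of the following is equivalent to a braid condition on $q$ that depends only on $n$ and the indices, and not on $Q$:
\begin{enumerate}
\item $q_i=q_j$ and $q_l=\kappa(q_j)$, where $i<j<l$;
\item $q_j\tr q_i=q_k$ and $q_l=\kappa(q_k)$, where $i<j<k<l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\rho_1(a,b,c)=(b,b\tr a,c)$ and $\rho_2(a,b,c)=(a,c,c\tr b)$. These agree if and only if $a=b$, $c=\kappa(b)$ and $c\tr b=c$. The third equality follows from the second, since $L_{\kappa(b)}L_b=L_bL_b$ gives $L_{\kappa(b)}=L_b$. Hence
\begin{equation}\label{eq:gadget}
\rho_1(a,b,c)=\rho_2(a,b,c)\iff a=b\ \text{ and }\ c=\kappa(b).
\end{equation}
The map $\rho_i$ moves the entry in position $i+1$ one step to the left without changing it, and it leaves all later entries alone. So, given $i_1<\dots<i_s$, we can move entry $i_1$ to position $1$, then entry $i_2$ to position $2$, and so on. This yields a braid $\gamma$ such that $\gamma q$ begins with $(q_{i_1},\dots,q_{i_s})$, for every $q$.

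For (1), take $\gamma$ for the indices $i,j,l$. By \eqref{eq:gadget}, the required condition is $\rho_1\gamma q=\rho_2\gamma q$. For (2), take $\gamma$ for the indices $i,j,k,l$. Then $\rho_1\gamma q$ begins with $(q_j,\,q_j\tr q_i,\,q_k,\,q_l)$, and the required condition is $\rho_2\rho_1\gamma q=\rho_3\rho_1\gamma q$.
\end{proof}

The last step of the next proof is the homomorphism counting argument of Lov\'asz \cite{Lov}.

\begin{pro}\label{pro:rigid}
Let $(Q,\tr,w)$ and $(Q',\tr,w')$ be finite weighted racks of total weight $N$. If their inflations are $D_n$-isomorphic for some $n\geq N(N+3)$, then the weighted racks are isomorphic.
\end{pro}
\begin{proof}
The projection $Q_w^n\to Q^n$ is injective on orbits. So a word in $Q_w^n$ satisfies a braid condition if and only if its projection does. Hence the number of words in $Q_w^n$ satisfying a given system of braid conditions is the sum of $w(q)$ over all $q\in Q^n$ satisfying the system. By hypothesis, this number is the same for $Q$ and $Q'$.

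Let $(P,*)$ be a magma on $\{1,\dots,d\}$, where $d\leq N$. Choose $e_p\in\{0,\dots,N-1\}$ for each $p\in P$, and put $k:=4d+\sum_pe_p$. Then $k\leq N(N+3)\leq n$. Name the first $k$ entries of $q\in Q^n$, in order, as
\[
a_1,\dots,a_d,\quad b_1,\dots,b_d,\quad c_1,\dots,c_d,\quad g_{1,0},\dots,g_{1,e_1},\ \dots,\ g_{d,0},\dots,g_{d,e_d}.
\]
By Lemma \ref{lem:gadget}, each of the following lines is a braid condition:
\begin{align*}
&a_p=b_p\ \text{ and }\ g_{p,j}=\kappa(b_p) &&(p\in P,\ 0\leq j\leq e_p),\\
&a_p=c_p\ \text{ and }\ g_{p,0}=\kappa(c_p) &&(p\in P),\\
&b_{p'}\tr a_p=c_{p'*p}\ \text{ and }\ g_{p'*p,0}=\kappa(c_{p'*p}) &&(p,p'\in P).
\end{align*}
Together they say that $f:p\mapsto a_p$ is a homomorphism $P\to Q$, that $b_p=c_p=f(p)$, and that $g_{p,j}=\kappa(f(p))$. The last $n-k$ entries are free. Since $w(\kappa(a))=w(a)$, the number of words in $Q_w^n$ satisfying the system is
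\[
N^{n-k}\sum_{f\in\Hom(P,Q)}\ \prod_{p\in P}w(f(p))^{4+e_p}
=N^{n-k}\sum_{\omega}\hom(P,\omega;Q)\prod_{p\in P}\omega(p)^{4+e_p}.
\]
Here $\omega$ runs over the maps $P\to\{1,\dots,N\}$, and $\hom(P,\omega;Q)$ is the number of homomorphisms $f:P\to Q$ with $wf=\omega$.

Now let the exponents $e_p$ vary. The square matrix $\big(\prod_p\omega(p)^{4+e_p}\big)_{e,\omega}$ is the $d$-th Kronecker power of $(j^{4+i})_{0\leq i<N,\,1\leq j\leq N}$. The latter is a Vandermonde matrix with rescaled columns, so it is invertible. We conclude that
\begin{equation}\label{eq:hom}
\hom(P,\omega;Q)=\hom(P,\omega;Q')
\end{equation}
for all $P$ with $|P|\leq N$ and all $\omega$.

Let $\inj(P,\omega;Q)$ count the injective homomorphisms with $wf=\omega$. Sorting homomorphisms by their kernels gives
\[
\hom(P,\omega;Q)=\sum_\theta\inj(P/\theta,\omega;Q),
\]
where $\theta$ runs over the congruences of $P$ on whose classes $\omega$ is constant. By \eqref{eq:hom} and induction on $|P|$, we get $\inj(P,\omega;Q)=\inj(P,\omega;Q')$ whenever $|P|\leq N$. Taking $(P,\omega)=(Q,w)$ gives a weight-preserving embedding of $Q$ into $Q'$. It is onto, because the total weights agree.
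\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $X$ be a non-empty finite set and $r:X\times X\to X\times X$ a bijection. The following are equivalent:
\begin{enumerate}
\item $(X,r)$ is a solution;
\item $(X,r)\cong(Q_w,\rho_w^F)$ for a finite weighted rack $(Q,\tr,w)$ and an admissible twist $F$ of $\rho_w$;
\item $(X,r)\cong(Q_w,\rho_w^F)$ for a finite weighted rack $(Q,\tr,w)$ and a complete twist $F$ of $\rho_w$.
\end{enumerate}
The weighted rack in \textup{(3)} is unique up to isomorphism: it is the one associated to $(X,r)$. Hence inflation induces a bijection between isomorphism classes of finite weighted racks and $D_\infty$-isomorphism classes of finite bijective solutions.

Moreover, two bijective solutions of finite cardinality $N$ are $D_\infty$-isomorphic as soon as they are $D_n$-isomorphic for a single $n\geq N(N+3)$.
\end{thm}
\begin{proof}
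Clearly (3) implies (2), and (2) implies (1) by Lemmas \ref{lem:cover} and \ref{lem:twist}. Assume (1), and let $(Q,\tr,w)$ be the associated weighted rack. By Proposition \ref{pro:weights}, $J:X^n\to Q^n$ is a $w$-cover. By Lemma \ref{lem:cover}(2), $X^n\cong Q_w^n$ as $B_n$-sets, for every $n$. So $(X,r)$ is $D_\infty$-isomorphic to the inflation, and (3) follows from Lemma \ref{lem:twist}.

If a second weighted rack satisfies (3), then the two inflations are $D_\infty$-isomorphic, and Proposition \ref{pro:rigid} gives uniqueness. The stated bijection follows.

Finally, suppose that two bijective solutions of cardinality $N$ are $D_n$-isomorphic, where $n\geq N(N+3)$. Then so are the inflations of their weighted racks. These weighted racks are isomorphic by Proposition \ref{pro:rigid}, so both solutions are $D_\infty$-isomorphic to the same inflation.
\end{proof}

\begin{rem}
The weighted rack is given explicitly by \eqref{eq:op} and Proposition \ref{pro:weights}. The twist, on the other hand, depends on a matching of the orbits that lie over each orbit of $Q^n$. For degenerate solutions we do not obtain a closed formula like \eqref{eq:DRS}.
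\end{rem}

A finite bijective solution is left non-degenerate if and only if it is right non-degenerate \cite[Corollary 6]{CCS}. This is the extreme case of a symmetry that holds for all finite bijective solutions.

\begin{cor}\label{cor:leftright}
Let $(X,r)$ be a finite bijective solution with weighted rack $(Q,\tr,w)$. Let $f$ and $g$ be maps with smallest possible image in the monoids generated by the $\sigma_a$ and by the $\tau_a$, respectively. Then $f$ and $g$ both have $|Q|$ non-empty fibres, whose sizes are the numbers $w(q)$, $q\in Q$. In particular, left non-degeneracy and right non-degeneracy are each equivalent to $w\equiv1$.
\end{cor}
\begin{proof}
The claim for $f$ follows from Lemma \ref{lem:ideal} and Proposition \ref{pro:weights}. For $g$, consider $r'(a,b):=(\tau_a(b),\sigma_b(a))$, the conjugate of $r$ by the flip. The map $R$ that reverses words of length $n$ satisfies $Rr'_i=r_{n-i}R$, so $r'$ is a solution. The half twist $\Delta\in B_n$, acting through $r$, satisfies $\Delta r_{n-i}=r_i\Delta$. Hence the maps $\Delta R$ show that $r'$ and $r$ are $D_\infty$-isomorphic. By Theorem \ref{thm:main} they have isomorphic weighted racks, which gives the claim for $g$. Finally, all the $\sigma_a$ are bijective if and only if $f$ is, and likewise for the $\tau_a$ and $g$.
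\end{proof}

\begin{cor}\label{cor:inv}
The $D_\infty$-isomorphism classes of involutive solutions of finite cardinality $N$ are in bijection with the partitions of $N$. Those of non-degenerate bijective solutions of cardinality $N$ are in bijection with the isomorphism classes of racks of order $N$.
\end{cor}
\begin{proof}
As $J$ is surjective and injective on orbits, $r^2=\id$ if and only if $\rho^2=\id$. This happens exactly when $Q$ is a trivial quandle. A weighted trivial quandle is determined by its multiset of weights, which is arbitrary. The second claim follows from Theorem \ref{thm:main} and Corollary \ref{cor:leftright}.
\end{proof}

The first part of Corollary \ref{cor:inv} is the set-theoretic counterpart of the classification of unitary involutive $R$-matrices by pairs of Young diagrams in \cite{LPW}.

\begin{rem}\label{rem:MSW}
In a quasi left non-degenerate solution in the sense of \cite{MSW}, each set $I=\sigma_a(X)$ is the image of an idempotent commuting with all the $\sigma_b$. Therefore $r(X\times I)\subseteq I\times X$. If the solution is finite and bijective, counting gives $r^{-1}(I\times X)=X\times I$. Since $r(a,b)\in I\times X$ for every $b$, it follows that $I=X$. So none of the degenerate solutions covered by Theorem \ref{thm:main} belongs to that class.
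\end{rem}

\subsection{Examples}
We begin by computing the weighted racks of two families of degenerate solutions.

\begin{exa}
Let $X=A\sqcup B$, with $A,B$ finite and non-empty, and let $\theta:A\times B\to B\times A$ be any bijection. Define $r$ to be $\theta$ on $A\times B$, $\theta^{-1}$ on $B\times A$, and the identity elsewhere. This is the involutive solution of a single-vertex $2$-graph \cite{DYang}. Every $\sigma_x$ preserves $A$ and $B$, and is constant on the part containing $x$. So for $a\in A$ and $b\in B$ the word $ab$ is stable, and the fibres of $\sigma_{ab}$ are $A$ and $B$. For every $\theta$, the weighted rack is the trivial quandle on two points with weights $|A|$ and $|B|$.
\end{exa}

\begin{exa}
Let $X$ be a finite group, and let $\varepsilon$ be an idempotent endomorphism with kernel $K$ and image $H$. Put
\[
\sigma_a(b):=\varepsilon(a)\,b\,\varepsilon(b)^{-1},\qquad \tau_b(a):=\sigma_a(b)^{-1}ab.
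\]
Each $x\in X^n$ has unique coordinates $c\in K^n$ and $h\in H^n$ such that $x_1\cdots x_j=c_1\cdots c_jh_1\cdots h_j$ in the group, for all $j$. In these coordinates $r_i$ fixes $h$ and replaces $(c_i,c_{i+1})$ by $(c_{i+1},c_{i+1}^{-1}c_ic_{i+1})$. So $r$ is a bijective solution. The one-letter word $1$ is stable, and it gives $J(x)=c$. The weighted rack is therefore the conjugation quandle of $K$, with constant weight $|H|$.
\end{exa}

The next two examples show that Theorem \ref{thm:main} fails if finiteness or bijectivity is omitted, even if arbitrary weighted shelves are allowed.

\begin{exa}
On $X=\{0,1,2,\dots\}$, define
\[
r(a,b):=\begin{cases}(b+1,\ a)&\text{if }a\leq b,\\ (b,\ a-1)&\text{if }a>b.\end{cases}
\]
The Lehmer code identifies $X^n$ with the set of injective sequences $(y_1,\dots,y_n)$ in $X$. Here $y_j$ is the $x_j$-th element of $X\setminus\{y_1,\dots,y_{j-1}\}$, counting from $0$. Under this identification $r_i$ exchanges $y_i$ and $y_{i+1}$. Hence $r$ is an involutive solution with no fixed point. An involutive inflation comes from a trivial quandle, so it fixes every pair $(y,y)$. Thus $r$ is not even $D_2$-isomorphic to an inflation.
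\end{exa}

\begin{exa}
Let $X=\{0,1\}$ and $r(a,b)=(0,0)$ for all $a,b$. The image of this solution is a single point. In an inflation, the first coordinate of $\rho_w(y,y)$ is $y$, so the image has at least $|Q_w|$ points. Again, $r$ is not $D_2$-isomorphic to an inflation.
\end{exa}

Finally, the number of strands in Theorem \ref{thm:main} has to grow with $N$. In particular, the weighted rack in part (2) of that theorem need not be unique.

\begin{exa}
Let $\Gamma$ be a simple graph with vertex set $V$ and no isolated vertices. Make $Q_\Gamma:=V\times\mathbb{Z}/2\mathbb{Z}$ a quandle by letting $(u,i)\tr(v,j)$ be $(v,j+1)$ if $u,v$ are adjacent, and $(v,j)$ otherwise (cf. \cite{BM}). The components are the sets $\{v\}\times\mathbb{Z}/2\mathbb{Z}$, and one recovers $\Gamma$ by noting which components act non-trivially on which.

Sort the words in $Q_\Gamma^n$ by the set $U$ of vertices occurring in them. This splits $Q_\Gamma^n$ into $B_n$-sets, each depending only on the graph induced on $U$, and $|U|\leq n$.

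Let $k>n\geq2$. The cycle $C_{2k}$ and the disjoint union $C_k\sqcup C_k$ have equally many induced subgraphs of each isomorphism type on at most $n$ vertices (cf. \cite{SW}). Indeed, a homomorphism from a connected graph on at most $n$ vertices to a cycle of length greater than $n$ misses a vertex, and so lifts to the two-way infinite path. Hence the number of such homomorphisms is proportional to the length of the cycle. The claim follows by multiplying over connected components and applying inclusion-exclusion. So the quandles of these two graphs are not isomorphic, although their solutions are $D_j$-isomorphic for all $2\leq j\leq n$.
\end{exa}

\section{Structure algebras: growth \& the Noetherian property}\label{sec:5}

\noindent The \emph{structure monoid} $M=M(X,r)$ is generated by $X$ subject to the relations $ab=\sigma_a(b)\tau_b(a)$. Its monoid algebra $\Bbbk[M]$ over a field $\Bbbk$ is the \emph{structure algebra}. For a bijective solution, the set $M_n$ of elements of length $n$ is the set of $B_n$-orbits on $X^n$. We use this to read off the growth of $M$ from the weighted rack, and then to decide when $\Bbbk[M]$ is Noetherian.

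\begin{pro}\label{pro:growth}
Let $(X,r)$ be a finite bijective solution with weighted rack $(Q,\tr,w)$. Put $d:=|Q|$ and $W:=\max_{a\in Q}w(a)$.
\begin{enumerate}
\item For every $n$, we have $W^n\leq|M_n|\leq\binom{n+d-1}{d-1}W^n$. In particular, $\lim_n|M_n|^{1/n}$ is the integer $W$.
\item The series $\sum_n|M_n|t^n$ is a rational function.
\item If $W\geq2$, then $M$ contains a free submonoid of rank two.
\end{enumerate}
\end{pro}
\begin{proof}
Since $J$ is a $w$-cover,
\begin{equation}\label{eq:count}
|M_n|=\sum_qw(q_1)\cdots w(q_n),
\end{equation}
where $q$ runs over representatives of the $B_n$-orbits on $Q^n$. Fix $a_0\in Q$ with $w(a_0)=W$.

(1) The orbit of $(a_0,\dots,a_0)$ gives the lower bound. Now order $Q$ totally. If $q_i>q_{i+1}$, then $\rho_i(q)$ is lexicographically smaller than $q$. So every orbit contains a non-decreasing word, and there are $\binom{n+d-1}{d-1}$ such words.

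(2) The algebra $A:=\mathbb{Q}[M(Q,\rho)]$ is multigraded by the number of letters from each component $C$ of $Q$. Choose $e\geq1$ such that $L_b^e=\id$ for all $b\in Q$. The defining relations give $ab^e=b^eL_b^e(a)=b^ea$, so each $b^e$ is central. The non-decreasing words span $A$, so $A$ is a finitely generated module over the commutative subalgebra generated by the elements $b^e$. By the Hilbert-Serre theorem, the multigraded Hilbert series of $A$ is a polynomial in variables $t_C$ divided by a product of factors $1-t_C^e$. By \eqref{eq:count}, the substitution $t_C=w(C)t$ turns it into $\sum_n|M_n|t^n$.

(3) Let $T$ be the set of words $x$ such that every entry of $J(x)$ is $a_0$. Since $J$ is injective on orbits, distinct words of $T$ represent distinct elements of $M$.

Consider the finite directed graph whose vertices are the maps $\sigma_{mx}:X\to Q$ with $x\in T$. It has an edge labelled $b$ from $f$ to $f\sigma_b$ whenever $f(b)=a_0$. By \eqref{eq:J}, the words of $T$ are the labels of the paths starting at $\sigma_m$. By \eqref{eq:h}, every vertex has $W\geq2$ outgoing edges.

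Pick a vertex $\sigma_{mx}$, $x\in T$, in a strongly connected component that no edge leaves. Two different edges out of this vertex extend to closed paths, with labels $u$ and $v$. The words $u,v$ have different first letters, so they generate a free monoid $E$ of words, and $xE\subseteq T$. If $y,y'\in E$ are equal in $M$, then so are $xy$ and $xy'$. Hence $y=y'$, and $E$ embeds in $M$.
\end{proof}

We need two known results. The structure algebra of a finite bijective non-degenerate solution is left and right Noetherian, satisfies a polynomial identity and has finite Gelfand-Kirillov dimension \cite{JKV}. A left or right Noetherian graded algebra $\bigoplus_{n\geq0}A_n$ with finite-dimensional components satisfies $\limsup_n(\dim A_n)^{1/n}\leq1$ \cite{SZ}. The theorem below gives the converse of the first of these.

\begin{thm}\label{thm:noeth}
Let $(X,r)$ be a bijective solution and $\Bbbk$ a field. The following are equivalent:
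\begin{enumerate}
\item $(X,r)$ is finite and non-degenerate;
\item $\Bbbk[M]$ is left Noetherian;
\item $\Bbbk[M]$ is right Noetherian;
\item $X$ is finite and $\Bbbk[M]$ has finite Gelfand-Kirillov dimension;
\item $X$ is finite and $\Bbbk[M]$ satisfies a polynomial identity.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{JKV}, (1) implies all the other conditions. If $X$ is infinite, then the quotient of $\Bbbk[M]$ by its part of degree at least two is neither left nor right Noetherian. So all five conditions fail.

It remains to treat a finite solution that is not non-degenerate. Here $W\geq2$ by Corollary \ref{cor:leftright}. By Proposition \ref{pro:growth}(1) we have $|M_n|\geq2^n$, so (2) and (3) fail by \cite{SZ}. By Proposition \ref{pro:growth}(3), $\Bbbk[M]$ contains a free algebra on two generators, so (4) and (5) fail.
\end{proof}

\end{document}
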